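\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\title[A short proof of the weak extension theorem]
{A short proof of the weak extension theorem for measure-preserving homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57S05; Secondary 28D05, 58C35}
\keywords{Measure-preserving homeomorphism, extension of embeddings,
noncompact manifold, Oxtoby--Ulam theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\reg}{\text{\rm -reg}}
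\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{abstract}
We give a short proof of Yagasaki's weak extension theorems for
measure-preserving homeomorphisms of noncompact manifolds. It uses Fathi's
extension theorem for biregular embeddings and the parametrized Oxtoby--Ulam
theorem on a single closed cell. Berlanga's selection theorem, the finite-ends
weak topology and the existence theorem for compact submanifold neighborhoods
are not needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the extension of measure-preserving embeddings to
measure-preserving homeomorphisms, continuously in the embedding.
Suppose $M$ is a topological $n$-manifold, which may be noncompact, may be
disconnected and may have boundary. Let $U$ be an open subset of $M$ with
inclusion map $i_U$, and let $C \subset U$ be compact. Given a space $\UU$ of
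embeddings $U \to M$ containing $i_U$, a \emph{weak extension over $C$} on
$\UU$ is a homotopy $s_t : \UU \to \HH(M)$ $(t \in [0,1])$ into the
homeomorphism group of $M$ such that, for all $f \in \UU$ and $t \in [0,1]$,
\begin{itemize}
\item[(E1)] $s_0(f) = id_M$ and $s_1(f)|_C = f|_C$,
\item[(E2)] $s_t(f)$ fixes $\partial M$ pointwise whenever $f$ fixes
$U \cap \partial M$ pointwise,
\item[(E3)] $s_t(i_U) = id_M$.
\end{itemize}
By the work of A.~V.~\v{C}ernavski\u{\i} \cite{Ce} and of R.~D.~Edwards and
R.~C.~Kirby \cite{EK}, a weak extension exists on the proper embeddings near
$i_U$.

Suppose $\mu$ is a good Radon measure on $M$ which vanishes on $\partial M$.
A.~Fathi \cite{Fa} carried this result over to maps which preserve the
$\mu$-null sets and, for compact $M$, to the group $\HH(M;\mu)$ of
$\mu$-preserving homeomorphisms. T.~Yagasaki \cite{Ya} removed the compactness
assumption. To state his two main theorems, put
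$\EE^S(U,M) = \{ h|_U \mid h \in S \}$ for $S \subset \HH(M)$.

\begin{theorem}\label{thm_main}
For all $M$, $\mu$, $U$ and $C$ as above, some neighborhood of $i_U$ in
$\EE^{\HH(M;\mu)}(U,M)$ admits a weak extension over $C$ with values in
$\HH(M;\mu)$.
\end{theorem}

The translations of $\mathbb R$ show that compact supports cannot be expected
here. They can be obtained for homeomorphisms which move no net mass toward
the ends, that is, for the kernel of the end charge homomorphism $c^\mu$ of
S.~Alpern and V.~S.~Prasad \cite[Chapter 14]{AP}.

\begin{theorem}\label{thm_ker}
Suppose in addition that $M$ is connected, and let $V$ be an open neighborhood
of $C$ whose intersection with every component of $M - C$ is connected. Then
some neighborhood of $i_U$ in $\EE^{\ker c^\mu}(U,M)$ admits a weak extension
over $C$ with values in $\HH(M;\mu)$, supported in a single compact subset
of $V$.
\end{theorem}

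The proof in \cite{Ya}, which is the only earlier one we know, starts from
Fathi's extension and corrects the measure. It cuts $M$ along the frontier of
a compact topological submanifold, whose existence is a substantial theorem
(see \cite[Lemma 2.1]{Ya}). It then applies R.~Berlanga's selection theorem for
noncompact manifolds \cite[Theorem 4.1]{Be}, first on the complementary pieces
and again on $M$. This involves the end compactification and the finite-ends
weak topology on measures. Theorem~\ref{thm_ker} requires a further reduction,
with another submanifold.

We also start from Fathi's extension, but we arrange the correction so that it
only compares measures which agree outside a compact set. Such measures can be
matched by two elementary devices. The first is an explicit formula which
splits the problem between two overlapping open sets and keeps all measures
positive. The second is an alternating series which sends an excess of mass to
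infinity. Both theorems then come from one construction. Apart from standard
topology and measure theory, we quote only two results of Fathi
(Theorems~\ref{thm_bireg} and \ref{thm_cell}). The first produces no
measure-preserving maps, and the second concerns one closed cell. The proof in
\cite{Ya} depends on both of them too.

Several ideas are borrowed. The plan of extending first and correcting the
measure afterwards is Fathi's \cite[Theorem 4.12]{Fa}. The segment of measures
$\lambda_t$ in Section~4 and the observation in Lemma~\ref{lem_basic}\,(3)
occur in \cite[Section 5]{Ya}. Splitting a difference of volumes into local
pieces of mass zero goes back to J.~Moser \cite{Mo}, and passing volume along
an exhaustion to R.~E.~Greene and K.~Shiohama \cite{GS}. The alternating series
is a form of the Eilenberg swindle, and the separation of even and odd terms is
a standard device (cf.\ \cite[Section 6]{Ya}).

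Section~2 fixes notation and states Fathi's results. Section~3 contains the two
devices for matching measures. In Section~4 we prove
Theorem~\ref{thm_main}, in the more general form of \cite[Theorem 5.1]{Ya}, and
Theorem~\ref{thm_ker}. The non-ambient deformation theorem
\cite[Theorem 5.3]{Ya} is obtained as a by-product.

\section{Basic facts on Radon measures and biregular homeomorphisms}

\subsection{Conventions} \mbox{}

Manifolds are separable and metrizable. For $A \subset M$ we write $\Int A$ and
$\Fr A$ for the interior and frontier of $A$ in $M$, and $\CC(A)$ for the set
of components of $A$. Spaces of maps carry the compact-open topology, in which
$\HH(M)$ is a topological group. A collection of homeomorphisms is
\emph{supported in $A$} if each member is the identity on $M - A$.

A \emph{Radon measure} is a Borel measure which is finite on compact sets. It
is \emph{good} if it vanishes on points and is positive on nonempty open sets.
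From now on $\mu$ is a good Radon measure on $M$ with $\mu(\partial M) = 0$.
Let $\MM(M;\mu\reg)$ be the set of Radon measures with the same null sets as
$\mu$. It carries the weak topology, generated by the functions
$\nu \mapsto \int \varphi \, d\nu$ for continuous $\varphi$ with compact
support. Two measures \emph{agree on $A$} if they agree on all Borel subsets
of $A$.

For $h \in \HH(M)$ let $(h_\ast\nu)(A) = \nu(h^{-1}(A))$ and
$(h^\ast\nu)(A) = \nu(h(A))$. The group $\HH(M;\mu\reg)$ of \emph{biregular}
homeomorphisms consists of those $h$ with $h_\ast \mu \in \MM(M;\mu\reg)$.
An embedding $f : Y \to M$ of an open or compact set $Y \subset M$ is
\emph{proper} if $f^{-1}(\partial M) = Y \cap \partial M$. We denote by
$\EE^\ast(Y,M;\mu)$ the space of proper embeddings with $\mu(f(A)) = \mu(A)$
for all Borel sets $A \subset Y$. The larger space $\EE^\ast(Y,M;\mu\reg)$ is
defined by the condition that $\mu(f(A)) = 0$ iff $\mu(A) = 0$.

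For connected $M$, the group $\ker c^\mu$ consists of those $h \in \HH(M;\mu)$
which fix the ends of $M$ and satisfy
\begin{equation}\label{eq_ker}
\mu(h(A) - A) = \mu(A - h(A)) \quad
\text{for every Borel set $A$ with $\Fr A$ compact.}
\end{equation}
We use only the identity \eqref{eq_ker}.

\begin{lemma}\label{lem_inf}
Suppose $K \subset K'$ are compact subsets of $M$ and $O \in \CC(M-K)$ has
infinite measure. Then $O$ contains some $O' \in \CC(M-K')$ of infinite
measure.
\end{lemma}

\begin{proof}
The set $O - K'$ is a union of components of $M - K'$. If one of them has empty
frontier, then it equals $O$ and we are done. Otherwise each has a frontier
point, which lies in $K'$. Take a compact neighborhood $N$ of $K'$. Each of
these components meets $\Int N$, so it lies in $N$ or meets $\Fr N$. Only
finitely many meet the compact set $\Fr N \subset M - K'$. Hence $O$ is covered
by $N$ and finitely many of them, and $\mu(N) < \infty$.
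\end{proof}

\subsection{Two theorems of Fathi} \mbox{}

\begin{theorem}[{\cite[Theorem 4.1, Corollary 4.2]{Fa}}]\label{thm_bireg}
Suppose $U$ is open in $M$ and $D$, $L$ are compact sets with
$D \subset \Int L$ and $L \subset U$. Then some neighborhood of $i_U$ in
$\EE^\ast(U,M;\mu\reg)$ admits a weak extension $\sigma_t$ over $D$ with values
in $\HH(M;\mu\reg)$, supported in $L$.
\end{theorem}

Fathi's corollary records the map $\sigma_1$. The whole homotopy is given by
the deformation $\Phi_t$ of his Theorem 4.1: $\sigma_t(f)$ is
$f \, \Phi_t(f)^{-1}$ on $f(U)$ and the identity elsewhere. It is quoted in this
form in \cite{Ya} as well.

The second result is the Oxtoby--Ulam theorem \cite{OU} with parameters. We
need it only for a cell.

\begin{theorem}[{\cite[Theorem 3.3]{Fa}}]\label{thm_cell}
Suppose $B$ is a closed $n$-cell and $\omega$ is a good Radon measure on $B$
with $\omega(\partial B) = 0$. Then there is a continuous map
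$$\chi : \{ \nu \in \MM(B;\omega\reg) \mid \nu(B) = \omega(B) \}
\longrightarrow \HH(B;\omega\reg)$$
such that $\chi(\nu)_\ast \omega = \nu$ and $\chi(\nu) = id$ on $\partial B$
for every $\nu$.
\end{theorem}

\section{Transport of measures which agree outside a compact set}

In this section $P$ is any topological space. A \emph{family} is a continuous
map $\alpha : P \to \MM(M;\mu\reg)$, and $\mu$ also denotes the constant
family. We often omit the parameter $p \in P$. Formulas are then meant for each
$p$, and subsets of $M$ never depend on $p$.

\begin{defi}
Suppose $\alpha$ and $\beta$ are families.
\begin{itemize}
\item[(1)] A \emph{transport} from $\alpha$ to $\beta$ is a continuous map
$g : P \to \HH(M;\mu\reg)$ such that $(g_p)_\ast \alpha_p = \beta_p$,
$g_p = id$ on $\partial M$, and $g_p = id_M$ whenever $\alpha_p = \beta_p$.
\item[(2)] The families are \emph{balanced} in an open set $W$ if they agree
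outside a compact set $K \subset W$ and $\alpha(K \cap O) = \beta(K \cap O)$
for each $O \in \CC(W)$.
\end{itemize}
\end{defi}

\begin{remark}\label{rem_comp}
Transports can be constructed one component at a time. Suppose $\alpha$ and
$\beta$ agree outside a compact subset $K$ of an open set $W$. Only finitely
many components $O_1, \dots, O_m$ of $W$ meet $K$, and the sets $K \cap O_j$
are compact. Take continuous functions $\psi_j : M \to [0,1]$ equal to $1$ on
$K \cap O_j$ and to $0$ on $K - O_j$. The family
$\beta^j = (1-\psi_j)\alpha + \psi_j \beta$ agrees with $\beta$ on $O_j$ and
with $\alpha$ outside $K \cap O_j$. If $g^j$ is a transport from $\alpha$ to
$\beta^j$ supported in $O_j$, then $g^1 \cdots g^m$ is a transport from
$\alpha$ to $\beta$.
\end{remark}

\subsection{Transport with compact support} \mbox{}

\begin{proposition}\label{prop_cpt}
Suppose the families $\alpha$ and $\beta$ are balanced in an open set $W$. Then
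there is a transport from $\alpha$ to $\beta$ supported in a compact subset
of $W$.
\end{proposition}

\begin{proof}
Let $K \subset W$ be a compact set as in the definition of balance.

(1) Suppose $W$ is a chart, that is, a copy of $\mathbb R^n$ or of a closed
half-space. The cells $\{ x \in W \mid \|x\| \leq r \}$ $(r>0)$ have disjoint
frontiers, and only countably many of these frontiers have positive measure. So
one such cell $B$ contains $K$ and has $\mu(\partial B) = 0$. Put
$$\bar\alpha = \frac{\mu(B)}{\alpha(B)}\, \alpha|_B, \qquad
\bar\beta = \frac{\mu(B)}{\beta(B)}\, \beta|_B .$$
These measures are continuous in $p$ by the portmanteau theorem, since $\Fr B$
is null for all $\alpha_p$ and $\beta_p$. Apply Theorem~\ref{thm_cell} with
$\omega = \mu|_B$. As $\alpha(B) = \beta(B)$, the map
$\chi(\bar\beta)\chi(\bar\alpha)^{-1}$, extended by the identity, is the
required transport.

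(2) Suppose $W = W_1 \cup W_2$, where $W_1$ and $W_2$ are connected open sets
for which the proposition holds and $W_1 \cap W_2 \neq \emptyset$. Then $W$ is
connected, so $\beta - \alpha$ has total mass zero. Take a continuous function
$\varphi : M \to [0,1]$, not identically zero, which has compact support in
$W_1$ and equals $1$ near $K - W_2$. Let $\rho$ be the restriction of $\mu$ to
a compact subset of $W_1 \cap W_2$ of positive measure, normalized to have mass
$1$. The functions
$$a = \int \varphi \, d\alpha, \qquad b = \int \varphi \, d\beta, \qquad
c = \min\{a,b\}$$
are positive and continuous on $P$. Define
$$\alpha' = (1-\varphi)\alpha + \frac{c}{a}\,\varphi\alpha + (a-c)\rho,
\qquad
\beta' = (1-\varphi)\beta + \frac{c}{a}\,\varphi\alpha + (b-c)\rho .$$
All terms are nonnegative, continuous in $p$ and absolutely continuous with
respect to $\mu$. In each sum the first two terms together have the same null
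sets as $\mu$. Thus $\alpha'$ and $\beta'$ are families.

The differences $\alpha' - \alpha$ and $\beta' - \beta$ have mass zero and are
concentrated on the compact set $\supp\varphi \cup \supp\rho \subset W_1$. The
difference
$$\beta' - \alpha' = (1-\varphi)(\beta - \alpha) + (b-a)\rho$$
has mass zero and is concentrated on the compact set
$(K \cap \supp(1-\varphi)) \cup \supp\rho \subset W_2$. By assumption there are
transports
$$\alpha \longrightarrow \alpha' \longrightarrow \beta' \longrightarrow \beta$$
supported in compact subsets of $W_1$, $W_2$ and $W_1$ respectively. If
$\alpha_p = \beta_p$, then $a = b = c$ at $p$ and the four measures coincide.
Hence the composition is a transport from $\alpha$ to $\beta$.

(3) In general, we may assume by Remark~\ref{rem_comp} that $W$ is connected.
Fix a chart $W_1 \subset W$, and consider the finite unions
$W_1 \cup \dots \cup W_m$ of charts in $W$ in which each $W_j$ $(j > 1)$ meets
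an earlier one. These unions are connected, and the proposition holds for them
by (1), (2) and induction. They are directed under inclusion, and they cover
$W$ since $W$ is connected. So one of them contains $K$, and $\alpha$, $\beta$
are balanced in it.
\end{proof}

\subsection{Transport of mass to infinity} \mbox{}

In a component of infinite measure the balance condition can be dropped, if
noncompact supports are allowed.

\begin{proposition}\label{prop_inf}
Suppose $C$ and $K$ are disjoint compact subsets of $M$ and $\beta$ is a family
such that
\begin{itemize}
\item[(i)] $\beta$ agrees with $\mu$ outside $K$, and
$\sup_p \beta_p(K) < \infty$,
\item[(ii)] $\beta(O) = \mu(O) \in (0,\infty]$ for each $O \in \CC(M-C)$.
\end{itemize}
Then there is a transport from $\mu$ to $\beta$ supported in $M - C$.
\end{proposition}

\begin{proof}
By Remark~\ref{rem_comp} we may assume that $K$ lies in one component $O$ of
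$M - C$. If $\mu(O) < \infty$, then $\beta(K) = \mu(K)$ and
Proposition~\ref{prop_cpt} applies. So let $\mu(O) = \infty$. The signed
measure $\theta_0 = \beta - \mu$ is concentrated on $K$. Its mass $\delta$ is
continuous in $p$, because $\delta = \int \varphi\, d\theta_0$ for any
compactly supported continuous $\varphi$ equal to $1$ on $K$. By (i) we have
$|\delta| \leq R$ for some constant $R$.

(1) Take compact sets $N_0, N_1, \dots$ whose interiors cover $M$. Put
$K_0 = C$, $O_0 = O$, $A_0 = K$ and $Z_{-1} = \emptyset$. For
$i = 0, 1, 2, \dots$ make the following choices in turn.
\begin{itemize}
\item[(a)] Put $K_{i+1} = K_i \cup A_i \cup Z_{i-1} \cup N_i$. By
Lemma~\ref{lem_inf}, choose $O_{i+1} \in \CC(M - K_{i+1})$ with
$O_{i+1} \subset O_i$ and $\mu(O_{i+1}) = \infty$.
\item[(b)] Choose a compact set $A_{i+1} \subset O_{i+1}$ with
$\mu(A_{i+1}) > R$, and put
$$\theta_{i+1} = \frac{\delta}{\mu(A_{i+1})}\, \mu|_{A_{i+1}} .$$
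\item[(c)] Choose a transport $g_i$ from $\mu$ to
$\mu + (-1)^i(\theta_i - \theta_{i+1})$, supported in a compact set
$Z_i \subset O_i$.
\end{itemize}
To justify (c), note that $A_i$ and $A_{i+1}$ are disjoint compact subsets of
$O_i$. On each of them the target measure is $\beta$ or a positive multiple of
$\mu$, and elsewhere it is $\mu$. So it is a family. Since $\theta_i$ and
$\theta_{i+1}$ both have mass $\delta$, this family and $\mu$ are balanced in
$O_i$, and Proposition~\ref{prop_cpt} gives $g_i$.

(2) We have $Z_i \subset K_{i+2} - K_i$. Hence the $Z_i$ form a locally finite
collection, and those with indices of the same parity are disjoint. On any
compact set, therefore, the products
$$u = g_0\, g_2\, g_4 \cdots, \qquad v = g_1\, g_3\, g_5 \cdots$$
and their inverses reduce to finite products whose factors do not depend on the
choice of $p$. So $u$ and $v$ are continuous maps $P \to \HH(M;\mu\reg)$. They
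are supported in $O$ and fix $\partial M$ pointwise. Moreover, $v$ fixes
$K \subset K_1$ pointwise, so that $v_\ast\theta_0 = \theta_0$. It follows that
\begin{align*}
u_\ast \mu &= \mu + (\theta_0 - \theta_1) + (\theta_2 - \theta_3) + \cdots, \\
v_\ast \beta &= \mu + \theta_0 - (\theta_1 - \theta_2) - (\theta_3 - \theta_4)
- \cdots .
\end{align*}
Both series are locally finite, since $A_i \cap K_i = \emptyset$. Thus
$u_\ast\mu = v_\ast\beta$. If $\beta_p = \mu$, then all $\theta_i$ vanish at
$p$ and $u_p = v_p = id_M$. Therefore $v^{-1}u$ is the required transport.
\end{proof}

\section{Weak extension theorems for measure-preserving homeomorphisms}

\subsection{The basic construction} \mbox{}

Suppose $C$ is a compact subset of $M$ and $U$, $V$ are open neighborhoods of
$C$. Choose compact sets $D$, $L$ with
$$C \subset \Int D, \qquad D \subset \Int L, \qquad L \subset U \cap V .$$
Then $K = L - \Int D$ is a compact subset of $V - C$.
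Theorem~\ref{thm_bireg} gives a neighborhood $\VV$ of $i_U$ in
$\EE^\ast(U,M;\mu)$ and a weak extension $\sigma_t : \VV \to \HH(M;\mu\reg)$
over $D$, supported in $L$. We take $P = \VV \times [0,1]$, omit $f \in \VV$
from the notation, and put
$$\nu_t = \sigma_t^\ast \mu, \qquad \lambda_t = (1-t)\mu + t\,\nu_1 .$$
These are families, since
$\int \varphi\, d\nu_t = \int \varphi \circ \sigma_t^{-1}\, d\mu$ is continuous
on $P$ for compactly supported continuous $\varphi$. Both equal $\mu$ when
$t = 0$ or $f = i_U$.

\begin{lemma}\label{lem_basic}
\mbox{}
\begin{itemize}
\item[(1)] $\lambda_t$ agrees with $\mu$ outside $K$, and
$\lambda_t(K) \leq \mu(L)$.
\item[(2)] There is a weak extension $k_t : \VV \to \HH(M;\mu\reg)$ over $C$,
supported in a compact subset of $V$, such that $(k_t)_\ast \lambda_t = \mu$.
\item[(3)] If $f = h|_U$ with $h \in \HH(M)$, and $O \in \CC(M-C)$, then
$\sigma_1(O)$ is either $h(O)$ or $O$.
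\end{itemize}
\end{lemma}

\begin{proof}
(1) The map $\sigma_1$ is the identity outside $L$ and equals the
$\mu$-preserving embedding $f$ on $D$. So $\nu_1$ agrees with $\mu$ outside
$K$. Also $\sigma_1(L) = L$, so $\nu_1(L) = \mu(L)$.

(2) The isotopy $\sigma_t$ starts at $id_M$ and is supported in $L \subset V$.
Hence it preserves $L \cap Q$ for each $Q \in \CC(V)$, and
$$\nu_t(L \cap Q) = \mu(L \cap Q) = \lambda_t(L \cap Q).$$
Outside $L$ both families agree with $\mu$, so they are balanced in $V$.
Proposition~\ref{prop_cpt} gives a transport $\eta$ from $\lambda$ to $\nu$
supported in a compact subset of $V$. Put $k_t = \sigma_t \eta_t$. Then
$(k_t)_\ast\lambda_t = (\sigma_t)_\ast \nu_t = \mu$. When $t \in \{0,1\}$ or
$f = i_U$, we have $\lambda_t = \nu_t$ and so $k_t = \sigma_t$. On $\partial M$
we always have $k_t = \sigma_t$. Thus $k_t$ inherits (E1)--(E3) from
$\sigma_t$.

(3) The homeomorphism $h^{-1}\sigma_1$ is the identity on $D$. So it permutes
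the components of $M - C$ and preserves those which meet $D$. For these,
$\sigma_1(O) = h(O)$. If $O$ misses $D$, then $\Fr O = \emptyset$, because
$\Fr O \subset C \subset \Int D$. In that case $O$ is a component of $M$, and
the isotopy $\sigma_t$ preserves it.
\end{proof}

Now suppose $i_U \in \UU \subset \VV$ and $\tau$ is a transport from $\mu$ to
$\lambda$, defined on $\UU \times [0,1]$ and supported in $M - C$. Then
\begin{equation}\label{eq_s}
s_t = k_t\,\tau_t \ : \qquad
\mu \xrightarrow{\ \tau_t\ } \lambda_t \xrightarrow{\ k_t\ } \mu
\end{equation}
is a weak extension over $C$ on $\UU$ with values in $\HH(M;\mu)$. Indeed,
$\tau_t$ fixes $C \cup \partial M$ pointwise and equals $id_M$ when $t = 0$ or
$f = i_U$, so (E1)--(E3) pass from $k_t$ to $s_t$. For each of the two theorems
it remains only to find $\tau$.

\subsection{Weak extension theorem for $\HH(M;\mu)$} \mbox{}

Let $S$ be the set of $h \in \HH(M)$ such that $h|_U \in \EE^\ast(U,M;\mu)$ and
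$\mu(h(O)) = \mu(O)$ for all $O \in \CC(M-C)$. Since $\HH(M;\mu) \subset S$,
Theorem~\ref{thm_main} follows from the case $X = \emptyset$ of the next
statement.

\begin{theorem}\label{thm_gen}
Suppose $X$ is a closed subset of $\partial M$ disjoint from $C$. Then some
neighborhood of $i_U$ in $\EE^S(U,M)$ admits a weak extension over $C$ with
values in $\HH(M;\mu)$ which fixes $X$ pointwise.
\end{theorem}

\begin{proof}
Apply Section 4.1 with $V = M - X$, and let $\UU = \VV \cap \EE^S(U,M)$. For
$f \in \UU$ and $O \in \CC(M-C)$, Lemma~\ref{lem_basic}\,(3) gives
$\nu_1(O) = \mu(\sigma_1(O)) = \mu(O)$. Hence $\lambda_t(O) = \mu(O)$. By
Lemma~\ref{lem_basic}\,(1) and Proposition~\ref{prop_inf} there is a transport
$\tau$ from $\mu$ to $\lambda$ on $\UU \times [0,1]$, supported in $M - C$.
Define $s_t$ by \eqref{eq_s}. Both $k_t$ and $\tau_t$ fix $X$ pointwise.
\end{proof}

\subsection{Weak extension theorem for $\ker c^\mu$} \mbox{}

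\begin{proof}[\bf Proof of Theorem~\ref{thm_ker}]
Apply Section 4.1 with the given $V$, and let
$\UU = \VV \cap \EE^{\ker c^\mu}(U,M)$. Take $f \in \UU$ and $O \in \CC(M-C)$,
and put $O' = \sigma_1(O)$. Since $\Fr O \subset C$ is compact, \eqref{eq_ker}
and Lemma~\ref{lem_basic}\,(3) give $\mu(O' - O) = \mu(O - O')$. The sets $O$
and $O'$ coincide outside $L$, so
$$\nu_1(L \cap O) = \mu(L \cap O') = \mu(L \cap O).$$
With Lemma~\ref{lem_basic}\,(1) this yields
$\lambda_t(K \cap O) = \mu(K \cap O)$. By the assumption on $V$, the components
of $V - C$ are the nonempty sets $V \cap O$. Hence $\mu$ and $\lambda$, as
families on $\UU \times [0,1]$, are balanced in $V - C$.
Proposition~\ref{prop_cpt} gives a transport $\tau$ from $\mu$ to $\lambda$
supported in a compact subset of $V - C$. The weak extension \eqref{eq_s} is
then supported in a compact subset of $V$.
\end{proof}

\subsection{Non-ambient deformation of measure-preserving embeddings} \mbox{}

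If no ambient homeomorphism is required, the factor $k_t$ alone suffices.

\begin{corollary}\label{cor_def}
On some neighborhood $\VV$ of $i_U$ in $\EE^\ast(U,M;\mu)$ there is a homotopy
$r_t : \VV \to \EE^\ast(C,M;\mu)$ with $r_0(f) = i_C$, $r_1(f) = f|_C$ and
$r_t(i_U) = i_C$.
\end{corollary}

\begin{proof}
Apply Section 4.1 with $V = M$ and put $r_t = k_t|_C$. This embedding preserves
$\mu$, because $k_t^\ast\mu = \lambda_t$ agrees with $\mu$ on $C$.
\end{proof}

\begin{remark}
In \cite[Theorems 5.1 and 5.3]{Ya} the set $U$ may be any Borel neighborhood of
$C$. Those versions follow from Theorem~\ref{thm_gen} and
Corollary~\ref{cor_def} by first restricting each embedding to $\Int U$.
\end{remark}

\end{document}
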